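\documentclass[10pt]{article}
\usepackage[hmargin=20mm,vmargin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,titlesec}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\titleformat{\subsubsection}[runin]{\normalfont\itshape}{\thesubsubsection.}{0.5em}{}[]
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\on}{\operatorname}
\newcommand{\IndCoh}{\on{IndCoh}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\Coh}{\on{Coh}}
\newcommand{\hCoh}{\widehat{\on{Coh}}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\ind}{\on{ind}}
\newcommand{\un}{\on{un}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\uHom}{\underline{\on{Hom}}}
\newcommand{\Map}{\on{Map}}
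\newcommand{\Mod}{\on{Mod}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\DR}{\on{DR}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\grTate}{\mathrm{grTate}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bT}{\mathbb T}
\newcommand{\hT}{\widehat{\mathbb T}_X[-1]}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Fil}{\mathbf{Fil}}
\newcommand{\Aff}{\mathbf{Aff}}
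\newcommand{\Corr}{\mathbf{Corr}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tw}[1]{\langle #1\rangle}

\title{Koszul duality for filtered $\cD$-modules on singular stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Koszul duality between filtered $\cD$-modules and circle-equivariant ind-coherent sheaves on the formal loop space requires no smoothness. H.~Chen's theorem for smooth QCA stacks, including its description of compact and coherent objects, holds for all derived QCA stacks. If equivariant sheaves are renormalized locally, the duality holds for every stack locally almost of finite type that has a deformation theory. It is symmetric monoidal, is unique as such, and is an equivalence of functors on a category of correspondences.
\end{abstract}

\tableofcontents

\section{Introduction}

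A derived stack $X$ in characteristic zero carries two families of categories over $\Theta=\bA^1/\Gm$. The \emph{$\cD$-side} consists of filtered $\cD$-modules, that is, ind-coherent sheaves on the Hodge stack. The \emph{$\Omega$-side} consists of sheaves on the formal loop space $\widehat{\mathcal L}X\simeq\hT$ which are equivariant for the graded form $H=B\Ga\rtimes\Gm$ of loop rotation.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
& generic fiber & family over $\Theta$ & special fiber\\ \hline
$\Omega$-side & Tate construction & $H$-equivariant sheaves & $\Gm$-equivariant sheaves\\
$\cD$-side & $\IndCoh(X^{\dR})$ & $\IndCoh(X^{\Hod})$ & $\IndCoh(X^{\Dol})$\\ \hline
smooth QCA stacks & \cite{Ch} & \cite{Ch} & \cite{MR,Ch}\\
singular schemes & \cite{Pr,ES} & this paper & \cite{Hi}\\ \hline
\end{tabular}
\end{center}
Chen \cite[Thm.~1]{Ch} proved that the two families are equivalent when $X$ is a smooth QCA stack. Directly after that theorem he predicts that smoothness can be dropped, and that the equivalence extends to a category of correspondences. We prove both predictions.

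\subsubsection{} Two things make the singular case different. First, on a smooth scheme the relevant algebras and bimodules lie in hearts of t-structures, so explicit formulas determine all higher coherences. In general the cotangent complex is unbounded and the dualizing sheaf of the loop space is not coherent, and no such argument is available. Second, one cannot simply embed $X$ in a smooth stack. Kashiwara's lemma holds only on the generic fiber, and the filtered category depends on the derived structure of $X$; see Section~\ref{sec example}.

\subsubsection{} We therefore compare commutative algebras rather than monads. On an affine scheme, we show that each side can be reconstructed, with its tensor product and pullbacks, from the endomorphism algebra of its unit. The unit is neither compact nor a generator. However, modulo the Rees parameter it approximates a class of \emph{admissible} objects, in a sense which is unaffected by shearing, and this class contains the compact objects. Both endomorphism algebras turn out to be the Hodge-completed derived de Rham algebra, whose universal property supplies the coherences.

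\subsection{Statement of results}

Fix an algebraically closed field $k$ of characteristic zero. A \emph{stack} is a prestack over $k$, locally almost of finite type, which satisfies \'etale descent and admits deformation theory in the sense of \cite{GR}. This includes derived Artin $n$-stacks, ind-schemes and formal completions. A \emph{chart} of an Artin stack is a smooth map from an affine scheme. An Artin stack is \emph{of finite type} if it and all its iterated diagonals are quasi-compact. It is \emph{QCA} if it is moreover a 1-stack with affine stabilizers. Structure sheaves may be unbounded.

\subsubsection{} On the $\cD$-side we put $F\cD(X)=\IndCoh(X^{\Hod})$ and $\cD(X)=\IndCoh(X^{\dR})$. The special fiber $\IndCoh(X^{\Dol})$ is the category of graded $\Sym T_X$-modules in $\IndCoh(X)$, where $T_X$ is the tangent complex. For a smooth Artin 1-stack it is $\QCoh(\bT_X^*)^{\Gm}$. On an Artin stack, a subscript $c$ denotes the \emph{coherent} objects, those which are compact on every chart.

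\subsubsection{} On the $\Omega$-side, for $X$ Artin, let $\hCoh(\hT)\subset\IndCoh(\hT)$ consist of the objects whose $!$-pullback to $\bT_U[-1]$ is coherent for every chart $U$. For a 1-stack these are the continuous ind-coherent sheaves of \cite{Ch}, by the criterion in \cite[\S1.1.2(3)]{Ch}. Indeed, $\bT_U[-1]\to\bT_X[-1]\times_XU$ is a quasi-smooth closed embedding whether or not $X$ is smooth. For the same reason $\hCoh(\hT)$ then contains $\Coh(\hT)$, the category of coherent complexes on $\bT_X[-1]$ supported on the zero section.

A superscript $H$ on one of these small categories means the equivariant ind-coherent sheaves whose underlying sheaf belongs to it. As in \cite{Ch}, we write
$$\IndCoh(\hT)^{\omega H}=\Ind\big(\Coh(\hT)^H\big).$$
The superscript $\grTate$ means that we invert the generator $u\in H^2(B^2\Ga,\cO)$ in the equivariant category, and, for small categories, add retracts. Our first theorem is Chen's, with smoothness removed.

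\begin{introthm}[Koszul duality for QCA stacks]\label{thm1}
For every derived QCA stack $X$ there are compatible equivalences
$$\begin{tikzcd}
\IndCoh(\hT)^{\grTate}\arrow[d,"\simeq"'] & \IndCoh(\hT)^{\omega H}\arrow[l]\arrow[r]\arrow[d,"\kappa","\simeq"'] & \IndCoh(\hT)^{\Gm}\arrow[d,"\simeq"']\\
\cD(X) & F\cD(X)\arrow[l,"\un"]\arrow[r,"\gr"'] & \IndCoh(X^{\Dol})
\end{tikzcd}$$
and
$$\begin{tikzcd}
\hCoh(\hT)^{\grTate}\arrow[d,"\simeq"'] & \hCoh(\hT)^{H}\arrow[l]\arrow[r]\arrow[d,"\simeq"'] & \hCoh(\hT)^{\Gm}\arrow[d,"\simeq"']\\
\cD_c(X) & F\cD_c(X)\arrow[l,"\un"]\arrow[r,"\gr"'] & \IndCoh(X^{\Dol})_c .
\end{tikzcd}$$
The equivalence $\kappa$ commutes with induction, restriction, tensor products, pullback along all maps, and pushforward along all schematic maps, proper or not.
\end{introthm}

\subsubsection{} The QCA hypothesis is only needed in order to renormalize globally. Let $\Aff$ be the category of affine derived schemes almost of finite type. For any stack $X$, set
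$$\Om(X)=\lim_{S\in\Aff,\ S\to X}\IndCoh(\bT_S[-1])^{\omega H}.$$
Like $F\cD(X)$, it has a restriction functor to $\IndCoh(X)\otimes\QCoh(\Theta)$. This functor is $!$-pullback to the zero section followed by Tate unshearing.

\begin{introthm}[Koszul duality for all stacks]\label{thm2}
There is a unique symmetric monoidal $\QCoh(\Theta)$-linear equivalence $\kappa:\Om(X)\to F\cD(X)$, natural in the stack $X$ and compatible with restriction. It has the following properties.
\begin{enumerate}[(1)]
\item It identifies the unrenormalized category $\IndCoh(\hT)^H$ with complete filtered $\cD$-modules, and $\IndCoh(\hT)^{\Gm}$ with $\IndCoh(X^{\Dol})$.
\item If $X$ is an Artin $n$-stack, it identifies $\hCoh(\hT)^H$ with $F\cD_c(X)$, and $\hCoh(\hT)^{\Gm}$ with $\IndCoh(X^{\Dol})_c$. If $X$ is also of finite type, it identifies $\hCoh(\hT)^{\grTate}$ with $\cD_c(X)$.
\item If $X$ is an Artin 1-stack of finite type, it identifies $\Coh(\hT)^H$ with the thick subcategory generated by the twists of modules induced from $\Coh(X)$. The resulting functor
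$$\IndCoh(\hT)^{\omega H}\longrightarrow F\cD(X)$$
is an equivalence if and only if the objects of $\Coh(X)$ are compact generators of $\IndCoh(X)$.
\end{enumerate}
\end{introthm}

Let $\Corr$ be the $\infty$-category of stacks and correspondences $X\leftarrow Z\to Y$ whose right leg is schematic.

\begin{introthm}[Correspondences]\label{thm3}
The equivalence $\kappa$ and its completion extend to equivalences of lax symmetric monoidal functors on $\Corr$. If $f:X\to Y$ is a schematic map of Artin stacks and $F\in\hCoh(\hT)^H$, then $f_*\kappa F$ is complete, and corresponds to the ordinary direct image of $F$ on $\widehat\bT_Y[-1]$.
\end{introthm}

Theorem~\ref{thm1} follows from Theorems~\ref{thm2} and~\ref{thm3}, since QCA stacks satisfy the condition in (3) by \cite[Thm.~3.3.5]{DG}. We do not treat pushforward along non-schematic maps. Nor do we extend the statement on singular supports in \cite{Ch}, which refers to the quasi-smoothness of $\bT_U[-1]$.

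\subsubsection{Literature review.} The duality for smooth schemes goes back to Kapranov \cite{Ka}, and its loop space form to Ben-Zvi and Nadler \cite{BN}. For singular schemes, Preygel \cite{Pr} identified the Tate construction with 2-periodic crystals, and Erlikhman and Schefers \cite{ES} made this an equivalence of six-functor formalisms on separated schemes. These results concern the generic fiber. At the special fiber, Hisamichi \cite{Hi} extended the linear Koszul duality of Mirkovi\'c and Riche \cite{MR} to loop spaces of singular schemes, without the circle action. For loops outside the formal neighborhood of the constant ones, see \cite{BCHN,ES}.

Related dualities between Lie algebroids and Chevalley--Eilenberg algebras are due to Nuiten \cite{Nu} and Fu \cite{Fu}; see also To\"en and Vezzosi \cite{TV} on derived foliations. Three ideas used below are borrowed. Writing $\IndCoh$ as a monoidal quotient of an ind-category of duals of almost perfect complexes follows the treatment of pro-coherent modules in \cite{BCN}. Renormalizing functors by t-structures is from \cite{Pr}. The description of the Hodge stack by Weil restriction is from \cite{GR,CS,HKR}.

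\subsection{Background and set-up}

We use the language of \cite{GR,HA}, with cohomological grading. As in \cite{GR}, schemes are separated and almost of finite type. Colimits of prestacks are taken among prestacks locally almost of finite type. Pullbacks and tensor products of ind-coherent sheaves are always the $!$-versions, with unit $\omega$. On a smooth Artin stack we identify $\QCoh$ with $\IndCoh$ monoidally.

\subsubsection{Gradings and filtrations.} Let $\Gr$ be the category of weight-graded complexes, with $\tw n$ raising weights by $n$. Let $\Fil=\QCoh(\Theta)$ be the category of graded $k[t]$-modules, with $t$ of weight $1$. A \emph{$\Gr$-algebra} or \emph{$\Fil$-algebra} is a presentably symmetric monoidal category under $\Gr$ or $\Fil$. Both are rigid, so left adjoints of linear functors are linear, and tensoring with a compactly generated module category preserves limits. We write $\uHom(F,G)_n=\Hom(F\tw n,G)$, and
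$$\IndCoh(X)^{\gr}=\IndCoh(X)\otimes\Gr,\qquad \IndCoh(X)^{\fil}=\IndCoh(X)\otimes\Fil.$$
\emph{Tate unshearing} is the symmetric monoidal automorphism $M\mapsto\bigoplus M_n[2n]$ of $\Gr$. It takes $k[u]$, with $u$ of degree $2$ and weight $1$, to $k[t]$.

For a $\Fil$-module $\C$, the \emph{reduction} of an object $F$ is its image $\overline F$ in $\overline\C=\C\otimes_{\Fil}\Gr$. We call $F$ \emph{complete} if $\lim(\cdots\to F\tw1\xrightarrow{t}F)=0$, or equivalently if it is right orthogonal to the objects on which $t$ is invertible. The complete objects form a localization $\widehat\C=\C\otimes_{\Fil}\widehat\Fil$, on which reduction is conservative. For $F\in\IndCoh(X)^{\fil}$, the triangles $F_{n-1}\to F_n\to\overline F_n$ show that
\begin{equation}\label{weights}
F\text{ has weights}\ge w\iff F\text{ is complete and }\overline F\text{ has weights}\ge w.
\end{equation}

\subsubsection{Formal geometry.} We use the following facts. The first four are from volume II of \cite{GR}.
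\begin{enumerate}[(A)]
\item (Ch.~3.) $\IndCoh$ satisfies \'etale descent. It has pushforwards along inf-schematic maps, satisfying base change and the projection formula. They are left adjoint to pullback for maps which are proper on reductions, and right adjoint for open embeddings. If $i$ is a nil-isomorphism of stacks, that is, an isomorphism on reductions, then $i^!$ is conservative and hence monadic.
\item (Ch.~9, Thm.~6.1.2.) For a nil-isomorphism $i:Z\to Y$, the monad $i^!i_*$ has an exhaustive increasing filtration, natural in $Y$, which starts with the unit and has graded pieces $\Sym^n(T_{Z/Y})\otimes-$, $n\ge0$.
\item (Ch.~7.) Nil-isomorphisms $Z\to Y$ with a retraction $\pi$ are equivalent to Lie algebras in $\IndCoh(Z)$, via $Y\mapsto T_{Z/Y}$, and $\IndCoh(Y)$ is the category of modules over the Lie algebra. The abelian Lie algebra $V[-1]$ corresponds to the formal vector bundle with fiber $V$, for which $\pi_*\omega_Y$ is the coalgebra $\Sym V$.
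\item (Ch.~2, \S4.3 and Ch.~1, \S2.5.) Let $X$ be a stack whose reduction is an affine scheme $S$. Then $X$ is the colimit of the eventually coconnective $Z\in\Aff$ mapping to it by nil-isomorphisms. The index category has finite coproducts, given by $S$ and $Z\sqcup_SZ'$, so it is sifted, and $T_X|_S=\colim T_Z|_S$.
\item For $X=\Spec A\in\Aff$, let $\Coh^+(X)\subset\IndCoh(X)$ consist of the bounded below objects with coherent cohomology. Pullback, and tensoring with an object of $\Coh^+$, preserve $\Coh^+$ and are left t-exact up to a shift. Serre duality $M\mapsto M^*=\Hom(M,\omega_X)$ is an anti-equivalence between $\Coh^+(X)$ and almost perfect $A$-modules, of bounded amplitude in both directions. We have $\omega_X^*=A$ and $T_X^*=L_X$, the cotangent complex. (All this follows by embedding $X$ in an affine space.)
\end{enumerate}
We also use \emph{monadic comparison}: a functor between categories monadic over a common base is an equivalence if it commutes with the forgetful functors and with their left adjoints \cite[Cor.~4.7.3.16]{HA}.

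\section{Linear Koszul duality and odd tangent bundles}

In Section~\ref{sec graded} we prove a duality which will apply to the special fibers of both sides. In Section~\ref{sec geometry} we construct the two underlying stacks in a uniform way, and show that sheaves on them are determined by the affine case.

\subsection{Graded models}\label{sec graded}

Fix $X=\Spec A\in\Aff$.

\begin{defn}
A \emph{graded model} on $X$ is a $\Gr$-algebra $\E$ with a conservative map of $\Gr$-algebras $r:\E\to\IndCoh(X)^{\gr}$ which has a left adjoint $\ell$, subject to the following condition. There are $S_n\in\Coh^+(X)$ and an isomorphism, natural in $M\in\IndCoh(X)$,
\begin{equation}\label{monad}
r\ell M\simeq M\oplus\bigoplus_{n\ge1}(S_n\otimes M)\tw n,
\end{equation}
whose first summand is the unit of the adjunction. A \emph{morphism} from a model on $Y$ to a model on $X$ is a map $f:X\to Y$ together with a map of $\Gr$-algebras $f^!$ such that $rf^!\simeq f^!r$.
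\end{defn}

For instance, $\IndCoh(X)^{\gr}$ is a model and $r$ is a morphism to it. We write $F_n=(rF)_n$, and the \emph{weights} of $F$ are those of $rF$. Put
$$\Lambda=\uHom(\one,\one),\qquad \bD F=\uHom(F,\one)\in\Mod_\Lambda(\Gr).$$
Let $\bE$ be the adjoint contravariant functor, defined by $\Hom(F,\bE N)=\Hom_\Lambda(N,\bD F)$. Thus $\bE N$ is the internal Hom from $N\otimes_\Lambda\one$ to $\one$. By adjunction $\bD\ell M=M^*$, where $\Lambda$ acts through the map $\Lambda\to A$ given by $r$.

\begin{lemma}\label{top weight}
Let $F$ have weights $\ge w$. Then $\bD F$ has weights $\le-w$, and $r$ induces $(\bD F)_{-w}\simeq(F_w)^*$. The cone $F'$ of $\ell(F_w)\tw w\to F$ has weights $>w$, and $\bD F'\to\bD F$ is invertible in weights $<-w$.
\end{lemma}
\begin{proof}
By \eqref{monad}, the terms of the bar resolution of $F$ have the form $\ell M$ with $M$ of weights $\ge w$. So $\bD F$ is a limit of objects of weights $\le-w$. Also by \eqref{monad}, $F'$ has weights $>w$, so $\bD F'$ has weights $<-w$. Now use the triangle $\bD F'\to\bD F\to(F_w)^*\tw{-w}$.
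\end{proof}

In particular $\Lambda$ has weights $\le0$ and $\Lambda_0=A$, so $\Lambda$ is an augmented $A$-algebra.

\begin{defn}
An object $F\in\E$ is \emph{admissible} if its weights are bounded below and every $F_n$ lies in $\Coh^+(X)$. A sequence of admissible objects $F^j$ is \emph{null} if their weights have a common lower bound and, for all $n$ and $c$, the complex $F^j_n$ lies in degrees $\ge c$ for $j\gg0$.

Dually, a $\Lambda$-module $N$ is \emph{admissible} if its weights are bounded above and every $N_n$ is almost perfect over $A$. A sequence $N^j$ of these is \emph{null} if their weights have a common upper bound and, for all $n$ and $c$, the complex $N^j_n$ lies in degrees $\le c$ for $j\gg0$.

An exact functor, covariant or contravariant, is \emph{convergent} if it preserves admissibility and null sequences.
\end{defn}

\begin{lemma}\label{convergent}
The following functors are convergent:
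\begin{enumerate}[(a)]
\item tensoring with an admissible object, and the functor $f^!$ of a morphism of models;
\item tensoring over $\Lambda$ with an admissible module, and $\Lambda_X\otimes_{\Lambda_Y}-$ for a morphism of models;
\item $\bD$ and $\bE$.
\end{enumerate}
Moreover, $\bE$ is conservative on admissible modules.
\end{lemma}
\begin{proof}
Part (a) follows from (E). For (b), the bar construction filters $N\otimes_\Lambda N'$ with graded pieces $N\otimes_A(\Lambda_{<0})^{\otimes_As}\otimes_AN'[s]$. In a given weight only finitely many $s$, and finitely many weights of each factor, contribute. Which ones depends only on upper bounds for the weights of $N$ and $N'$. This gives the first claim, and the same filtration gives the second.

For $\bD$, the operation $F\mapsto F'$ of Lemma~\ref{top weight} is convergent on objects of weights $\ge w$, by \eqref{monad} and (E). After $m$ such operations, the weight $w+m$ part is Serre dual to $(\bD F)_{-w-m}$. So $\bD$ is convergent by (E).

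Finally let $N$ be admissible and $M\in\Coh(X)$. Then
$$\uHom(M,r\bE N)=\uHom_\Lambda(N,M^*)=\uHom_A(A\otimes_\Lambda N,M^*).$$
By (b) the module $A\otimes_\Lambda N$ is admissible, so $r\bE N$ is its weightwise Serre dual. Hence $\bE$ is convergent. It is conservative because $N$ and $A\otimes_\Lambda N$ agree in the top weight of $N$.
\end{proof}

\begin{lemma}\label{devissage}
Let $\Phi$ be a convergent functor from $\E^{\adm}$ to admissible objects or admissible modules of some model. If $\Phi(\one\tw n)=0$ for all $n$, then $\Phi=0$.
\end{lemma}
\begin{proof}
A constant null sequence is zero. So for each admissible $F$ it suffices to find a null sequence $K^j$ with $\Phi(K^j)\simeq\Phi(F)$.

First let $F$ be concentrated in weight $w$, with $(F_w)^*$ in degrees $\le-c$. Choose $A^m[c]\to(F_w)^*$ surjective on $H^{-c}$. By Lemma~\ref{top weight} it is dual to a map $F\to\one^m\tw w[-c]$. The fiber $K$ is concentrated in weight $w$, has $(K_w)^*$ in degrees $\le-c-1$, and satisfies $\Phi(K)\simeq\Phi(F)$. Iterating gives a null sequence, so $\Phi(F)=0$.

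Now let $F$ have weights $\ge w$. Put $G^0=F$, and let $G^j$ be the cone of $\ell(G^{j-1}_{w+j})\tw{w+j}\to G^{j-1}$. By \eqref{monad}, this kills weight $w+j$ and leaves the lower weights unchanged. So $G=\colim G^j$ is concentrated in weight $w$, with $G_w=F_w$, and $\Phi(G)=0$. The fiber $K$ of $F\to G$ is admissible of weights $>w$, and $\Phi(K)\simeq\Phi(F)$. Iterating again gives a null sequence.
\end{proof}

\begin{thm}[Linear duality]\label{linear}
The functors $\bD$ and $\bE$ are inverse anti-equivalences between admissible objects and admissible $\Lambda$-modules. For admissible $F,G$ and any morphism of models, the canonical maps
\begin{equation}\label{lax}
\bD F\otimes_\Lambda\bD G\to\bD(F\otimes G),\qquad \Lambda_X\otimes_{\Lambda_Y}\bD F\to\bD(f^!F)
\end{equation}
are invertible.
\end{thm}
\begin{proof}
The maps \eqref{lax} and the unit $F\to\bE\bD F$ are invertible for $F=\one\tw n$. Their cones are convergent functors of $F$ by Lemma~\ref{convergent}, so they vanish by Lemma~\ref{devissage}. Since $\bE$ is conservative, the triangle identity shows that $N\to\bD\bE N$ is invertible as well.
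\end{proof}

\subsection{Hodge stacks and odd tangent bundles}\label{sec geometry}

\subsubsection{} Let $P$ be $\Theta$ or $BH$, and let $e:B\Gm\to P$ be the evident map. Then $e_*\cO$ is the cone of a map $\cI\to\cO$, namely $t:\cO\tw1\to\cO$ or $u:\cO\tw1[-2]\to\cO$. For a stack $X$, consider the Weil restriction
$$(S\to P)\longmapsto\Map(S\times_PB\Gm,X).$$
Let $X^P$ be its formal completion along the constant maps, and let $i:X\times P\to X^P$ be the resulting nil-isomorphism. Here the formal completion of $Y$ along $Z\to Y$ is $Y\times_{Y^{\dR}}Z^{\dR}$.

For $P=\Theta$ this is the Hodge stack $X^{\Hod}$ used in \cite{Ch}: the \v Cech nerve of $i$ is the formal groupoid by which \cite[II, Ch.~9, \S2]{GR} define it; see \cite[\S5.2]{CS}. Its generic fiber is $X^{\dR}$, and its special fiber is by definition $X^{\Dol}$.

For $P=BH$ we get the quotient by $H$ of the formal completion of $\Map(B\Ga,X)$. This completion is $\widehat{\mathcal L}X$; compare \cite[\S3.2]{Ch}. Indeed, a point of either is an iterated square-zero deformation of a constant map, and $S^1\to B\Ga$ is an isomorphism on $\cO$-cohomology.

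In both cases $X^P$ is a stack, and $X\mapsto X^P$ preserves fiber products. Deforming a constant map gives
\begin{equation}\label{tangent}
i^!T_{X^P/P}=T_X\boxtimes e_*\cO,\qquad T_{X\times P/X^P}=T_X\boxtimes\cI.
\end{equation}
If $f:X\to Y$ is schematic, then $f^P$ is inf-schematic, and it is proper on reductions when $f$ is proper. If $f$ is formally \'etale, comparing reductions and tangent complexes gives
\begin{equation}\label{etale}
X^P=Y^P\times_{Y^{\dR}}X^{\dR}.
\end{equation}

\subsubsection{}\label{special} The diagonal of $e$ gives a retraction of $X^P\times_PB\Gm$ onto $X\times B\Gm$. By \eqref{tangent}, the Lie algebra provided by (C) is concentrated in weight $1$, so it is canonically abelian. Thus, naturally in $X$,
$$X^{\Dol}=\widehat\bT_X[1]/\Gm,\qquad X^{BH}\times_{BH}B\Gm=\hT/\Gm,$$
where $\widehat\bT_X[n]$ is the formal vector bundle with fiber $T_X[n]\tw1$. In particular $\IndCoh(X^{BH})=\IndCoh(\hT)^H$. We write $z$ for the zero section of $\hT$.

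For $X=\Spec A$, dualizing the coalgebra in (C) shows that the graded algebras of functions on these two stacks are $\Sym_A(L_X[-1]\tw{-1})$ and $\Sym_A(L_X[1]\tw{-1})$. Unshearing takes the second to the first. In this case $\hT=\bT_X[-1]$ is an affine scheme, and $X^{BH}$ is an Artin 2-stack of finite type.

\begin{prop}\label{local}
For every stack $X$, pullback is an equivalence
$$\IndCoh(X^P)\longrightarrow\lim_{S\in\Aff,\ S\to X}\IndCoh(S^P).$$
The functor $X\mapsto\IndCoh(X^P)$ satisfies \'etale descent, hence smooth descent on Artin stacks.
\end{prop}
\begin{proof}
By transitivity of Kan extensions, it suffices to treat the limit $K(X)$ over eventually coconnective $S$. The functor $K$ takes colimits of prestacks to limits.

We have $X^{\dR}=\colim S^{\dR}$, over reduced affine $S\to X$. Put $X_S=X\times_{X^{\dR}}S^{\dR}$. Colimits are universal, so $X=\colim X_S$, and $X^P=\colim(X_S)^P$ by \eqref{etale}. We may therefore assume that the reduction of $X$ is an affine scheme $S$.

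Write $X=\colim Z$ as in (D), so that $K(X)=\lim\IndCoh(Z^P)$. For $Y=Z$ or $Y=X$, fact (A) identifies $\IndCoh(Y^P)$ with modules over a continuous monad $\mathbb M_Y$ on $\IndCoh(S\times P)$. Then $K(X)$ is the category of modules over $\colim\mathbb M_Z$. This colimit is sifted, so it is computed on underlying functors. By (B), to see that it equals $\mathbb M_X$ it suffices to show that $\colim T_{S\times P/Z^P}=T_{S\times P/X^P}$. This follows from (D), since \eqref{tangent} gives
$$T_{S\times P/Y^P}=\on{fib}\big(T_S\boxtimes\cO\to T_Y|_S\boxtimes e_*\cO\big).$$

Finally, an \'etale cover $U\to S$ gives an \'etale cover $U^P\to S^P$ by \eqref{etale}. So our functor is the Kan extension of an \'etale sheaf on $\Aff$.
\end{proof}

\section{Filtered Koszul duality}

Section~\ref{sec models} contains the reconstruction theorem, and Section~\ref{sec sides} checks that it applies to both sides. We construct $\kappa$ in Section~\ref{sec kd}, compare small categories in Section~\ref{sec small}, and treat correspondences in Section~\ref{sec corr}. We end with an example.

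\subsection{Filtered models and reconstruction}\label{sec models}

\begin{defn}
A \emph{filtered model} on $X=\Spec A\in\Aff$ is a $\Fil$-algebra $\C$ with a conservative map of $\Fil$-algebras $r:\C\to\IndCoh(X)^{\fil}$ which has a left adjoint $\ell$, such that:
\begin{enumerate}[(i)]
\item for $M\in\IndCoh(X)$, the object $\ind M:=\ell(M[t])$ has weights $\ge0$;
\item $(\overline\C,\overline r)$ is a graded model.
\end{enumerate}
Weights and morphisms are defined as before. An object $F$ is \emph{admissible} if it is complete and $\overline F$ is admissible.
\end{defn}

Since $r$ is conservative and preserves limits, \eqref{weights} holds in $\C$. So $F$ is admissible exactly when its weights are bounded below and $\overline F$ is admissible. It follows that $\C^{\adm}$ is a thick symmetric monoidal subcategory, preserved by morphisms of models. It contains the objects $(\ind M)\tw n$ with $M\in\Coh(X)$, which are compact generators of $\C$.

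Put $\cA=\uHom(\one,\one)$, a commutative algebra in $\Fil$ with a map to $A[t]$, and define $\bD$ and $\bE$ as before. Let $\Q(\cA)$ be the category of complete $\cA$-modules $N$ such that $\overline N$ has weights bounded above and each $\overline N_n$ is almost perfect over $\overline\cA_0$. Let $\Q^c(\cA)$ be the full subcategory where $H^j(\overline N_n)=0$ for all but finitely many $(j,n)$. Both depend only on the algebra $\cA$.

\begin{prop}\label{filtered}
\begin{enumerate}[(a)]
\item The functor $\bD$ is an anti-equivalence from $\C^{\adm}$ to $\Q(\cA)$. The analogues of the maps \eqref{lax} become invertible after completing their sources.
\item The following are equivalent: $F$ is compact; $F$ is complete and $\overline F$ is compact; $F$ is admissible and $\bD F\in\Q^c(\cA)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The unit is complete, hence so are all values of $\bD$ and $\bE$. Since $k$ is a perfect $k[t]$-module, reduction commutes with enriched and internal Homs. Thus $\overline\cA$ is the algebra $\Lambda$ of $\overline\C$, and $\bD,\bE$ reduce to the functors of Theorem~\ref{linear}. So they exchange $\C^{\adm}$ and $\Q(\cA)$. The two adjunction maps and the completed maps \eqref{lax} are maps of complete objects whose reductions are invertible.

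(b) The first condition implies the second, as one checks on the generators. The compact objects of $\overline\C$ are generated by the twists of the $\overline\ell M$ with $M\in\Coh(X)$, whose duals $M^*$ are coherent. So the second condition implies the third.

Assume the third, and induct on the number of nonzero weights of $\overline{\bD F}$. If $F\ne0$, let $w$ be its lowest weight, so that $F_w=\overline F_w$. By Lemma~\ref{top weight}, $(F_w)^*=(\overline{\bD F})_{-w}$, so $F_w$ is coherent. By the same lemma, passing to the cone of $(\ind F_w)\tw w\to F$ removes exactly this weight from $\overline{\bD F}$. The cone is compact by induction, hence so is $F$.
\end{proof}

A \emph{functorial model} is a functor $\C$ from $\Aff^{\op}$ to $\Fil$-algebras, with a natural map to $\IndCoh(-)^{\fil}$ which makes each $\C(X)$ a filtered model. It has an associated functor of algebras $\cA$, with a map to $\cO[t]$.

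\begin{thm}[Reconstruction]\label{reconstruction}
Let $\C_1,\C_2$ be functorial models. The space of equivalences $\C_1\simeq\C_2$ over $\IndCoh(-)^{\fil}$ is a retract of the space of equivalences $\cA_1\simeq\cA_2$ over $\cO[t]$.
\end{thm}
\begin{proof}
Let $\mathbf M$ be the subcategory of $\Fil$-algebras generated by the morphisms of filtered models and by equivalences between their underlying categories. Let $\mathbf A$ be the subcategory of commutative algebras in $\Fil$ generated in the same way by the image of $\mathbf M$. We construct a functor $\mathbf R$ on $\mathbf A$ with an equivalence $\C\simeq\mathbf R(\cA)$, natural in $\C\in\mathbf M$. Applying $\mathbf R$ then gives the retraction.

We first make $\bD$ natural and monoidal. The functor $N\mapsto N\otimes_\cA\one$ is symmetric monoidal and natural in $\C$ \cite[\S4.8.5]{HA}. Restrict it to perfect graded modules, pass to duals, and ind-complete. This gives a natural symmetric monoidal left adjoint
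$$\Mod_\cA(\Fil)\longrightarrow\Ind\big((\C^{\adm})^{\op}\big).$$
Its right adjoint restricts to $\bD$, because $\Hom(F,(N\otimes_\cA\one)^\vee)=\Hom_\cA(N,\bD F)$ for perfect $N$. By \cite[Prop.~7.3.2.6]{HA}, these right adjoints assemble to a functor between the total spaces of the two cocartesian fibrations over $\mathbf M\times\mathrm{Fin}_*$. Restrict it to $(\C^{\adm})^{\op}$ and compose with completion. The result preserves the unit, and its structure maps for tensor products and morphisms are the completed maps \eqref{lax}. By Proposition~\ref{filtered}(a) it therefore preserves cocartesian edges. We obtain a natural symmetric monoidal equivalence $\C^{\adm}\simeq\Q(\cA)^{\op}$.

Next we recover $\C$ from $\C^{\adm}$. Let $\C^c$ denote the compact objects. The natural symmetric monoidal functor $\Ind(\C^{\adm})\to\C=\Ind(\C^c)$ is restriction of presheaves along $\C^c\subset\C^{\adm}$, since both functors are continuous and they agree on $\C^{\adm}$. Its left adjoint is fully faithful, hence so is its right adjoint. It is therefore the quotient by the right orthogonal $(\C^c)^\perp$. In particular this orthogonal is a tensor ideal, preserved by all morphisms in $\mathbf M$.

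By Proposition~\ref{filtered}(b), $\C^c$ corresponds to $\Q^c(\cA)$. So the universal property of quotients makes
$$\mathbf R(\cA)=\Ind\big(\Q(\cA)^{\op}\big)\big/\big(\Q^c(\cA)^{\op}\big)^\perp$$
a functor on $\mathbf A$, and gives a natural symmetric monoidal equivalence $\C\simeq\mathbf R(\cA)$. Finally, $\Fil$ is initial in $\mathbf M$ and $k[t]$ is initial in $\mathbf A$. Hence $\mathbf R$ and this equivalence lift to algebras over $\mathbf R(k[t])\simeq\Fil$.
\end{proof}

\subsection{The two sides as filtered models}\label{sec sides}

\subsubsection{The $\cD$-side.}\label{D side} Let $X$ be any stack. Restriction and induction for $F\cD(X)$ are $r=i^!$ and $\ell=i_*$, and we again write $\ind M=\ell(M[t])$. By (B) and \eqref{tangent}, $r\ind M$ has an exhaustive filtration with graded pieces
$$(\Sym^nT_X\otimes M)[t]\tw n,\qquad n\ge0.$$
So it has weights $\ge0$, and its reduction has the form \eqref{monad} with $S_n=\Sym^nT_X$. By base change and monadic comparison, the special and generic fibers of $F\cD(X)$ are $\IndCoh(X^{\Dol})$ and $\cD(X)$. For affine $X$ we have $S_n\in\Coh^+(X)$ by (E). Thus $F\cD$ is a functorial model.

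\subsubsection{The $\Omega$-side.} Pullback and tensor product do not preserve coherence, so we must first define them on the renormalized categories. For an Artin stack $Y$ of finite type, put $\IndCoh^{\ren}(Y)=\Ind(\Coh(Y))$, and define $\Coh^+(Y)$ as in (E).

\begin{lemma}\label{ren}
The categories $\IndCoh^{\ren}(Y)$ form a contravariant functor to presentably symmetric monoidal categories. The inclusion of $\Coh^+(Y)$ factors through natural symmetric monoidal functors
$$\Coh^+(Y)\longrightarrow\IndCoh^{\ren}(Y)\longrightarrow\IndCoh(Y).$$
The first is fully faithful, and sends $F$ to the ind-object $(\tau^{\le n}F)_n$.
\end{lemma}
\begin{proof}
As in the previous proof, restriction of presheaves $\rho:\Ind(\Coh^+(Y))\to\Ind(\Coh(Y))$ is a quotient functor. Let $\iota$ be its left adjoint. A sequential ind-object whose terms lie in degrees tending to $+\infty$ belongs to $\ker\rho$, so $\iota\rho F=(\tau^{\le n}F)_n$. The cone of $\iota\rho\to\mathrm{id}$ is a continuous projection onto $\ker\rho$. Hence $\ker\rho$ is generated under colimits by the ind-objects $(\tau^{>n}F)_n$.

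Pullbacks and tensor products with a fixed object of $\Coh^+$ are left t-exact up to a shift, by (E) applied to charts. So they send these generators into the kernel, and descend to the quotients. The generators vanish in $\IndCoh(Y)$, which gives the second functor. Finally $\Hom(\rho F,\rho G)=\lim\Hom(\tau^{\le n}F,G)=\Hom(F,G)$.
\end{proof}

We recall from \cite[\S3.1]{Ch} that $\IndCoh^{\ren}(BH)$ is the category of graded $k[u]$-modules, and that $\QCoh(BH)$ and $\QCoh(B\Gm)$ are its completion and reduction. We identify these three with $\Fil$, $\widehat\Fil$ and $\Gr$ by unshearing.

For $X\in\Aff$, external product gives $\IndCoh(X)^{\fil}\simeq\IndCoh^{\ren}(X\times BH)$. It is fully faithful on compact generators by the K\"unneth formula. It is essentially surjective because the heart of $\Coh(X\times BH)$ consists of graded coherent sheaves on $X$. So Lemma~\ref{ren} makes
$$\Om(X)=\IndCoh(\bT_X[-1])^{\omega H}=\IndCoh^{\ren}(X^{BH})$$
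a functor from $\Aff^{\op}$ to $\Fil$-algebras, with a natural map $r=i^!$ to $\IndCoh(X)^{\fil}$. This is the functor whose limit defines $\Om$ on stacks.

\begin{prop}\label{Omega side}
The functor $\Om$ is a functorial model. For every stack $X$, the reduction and completion of $\Om(X)$ are naturally $\IndCoh(\hT)^{\Gm}$ and $\IndCoh(\hT)^H$.
\end{prop}
\begin{proof}
Let $X$ be affine. Then $i$ is a closed embedding and an isomorphism on classical truncations. So $i_*$ preserves coherent complexes, and its image generates $\Coh(X^{BH})$. Its ind-extension $\ell$ is left adjoint to $r$ by Lemma~\ref{ren}, and $r$ is conservative.

Let $P'$ be $B\Gm$ or $BH$. Lemma~\ref{ren} gives a natural symmetric monoidal functor
$$\Om(X)\otimes_{\Fil}\QCoh(P')\longrightarrow\IndCoh(X^{BH}\times_{BH}P').$$
Both sides are monadic over $\IndCoh(X\times P')$. The functor commutes with restriction, and with the left adjoints by base change for coherent complexes. So it is an equivalence. This identifies the reduction and completion for affine $X$. The general case follows by taking limits and using Proposition~\ref{local}.

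By (B) and \eqref{tangent}, $z^!z_*M=\bigoplus_n(\Sym^nT_X\otimes M)[-2n]\tw n$. After unshearing this is \eqref{monad}, so $\overline\Om(X)$ is a graded model. It also shows that for coherent $M$, the cohomology sheaves of $i^!i_*(M\boxtimes\cO)\in\Coh^+(X\times BH)$ have weights $\ge0$. The truncations of this complex are thus finite extensions of objects $N[t]\tw n$ with $N\in\Coh(X)$ and $n\ge0$. Their colimit is $r\ind M$, which therefore has weights $\ge0$. The same holds for all $M$ by continuity.
\end{proof}

\subsection{Koszul duality}\label{sec kd}

\subsubsection{} Consider complete commutative algebras $R$ in $\Fil$ whose reductions have weights $\le0$. The functor $R\mapsto\overline R_0$ has a left adjoint $\DR$, the Hodge-completed derived de Rham algebra, and
$$\overline{\DR(A)}=\Sym_A(L_A[-1]\tw{-1})$$
naturally in $A$. See \cite[\S1.3]{CPTVV} or \cite[\S5.3]{Ra}, where this is stated in the equivalent language of graded mixed algebras. For a functorial model, the isomorphism $\overline\cA_0\simeq A$ given by $r$ thus defines a natural map $\phi:\DR(A)\to\cA$ over $A[t]$.

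\begin{prop}\label{de Rham}
For both $F\cD$ and $\Om$, the map $\phi$ is an equivalence.
\end{prop}
\begin{proof}
By completeness it suffices to treat $\overline\phi$. By Section~\ref{special}, its target is also $\Sym_A(L_A[-1]\tw{-1})$. So $\overline\phi$ is induced by a natural $A$-linear endomorphism $\psi_A$ of $L_A$.

For $A=k[x]$, naturality under translations gives $\psi(dx)=c\,dx$ with $c\in k$. Naturality then gives $\psi=c$ on all finitely generated polynomial rings. Every $A$ is a geometric realization of such rings, and the cotangent complex commutes with geometric realizations. So it suffices to show that $c\ne0$.

Take $X=\bA^1$. Then $\overline\cA$ has weights $0$ and $-1$, so by \eqref{weights} there is a triangle $\cA_0\to\overline\cA_0\to\overline\cA_{-1}[1]$, and likewise for $\DR(A)$. Suppose $c=0$. Since $\phi$ is a map of these triangles, the second arrow kills $x$. So $x$ lifts to a function on $X^P$.

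For $P=\Theta$, restricting to the generic fiber shows that $x$ descends to $(\bA^1)^{\dR}$, which is false. For $P=BH$, evaluation at the base point would be a $B\Ga$-invariant function on $\Map(B\Ga,\bA^1)$. But its pullback along the action is the universal evaluation $x+\eta\,dx\ne x$, where $\eta$ generates $H^1(B\Ga,\cO)$.
\end{proof}

\begin{thm}\label{kd}
The space of equivalences $\kappa:\Om\simeq F\cD$ of functors from stacks to $\Fil$-algebras, over $\IndCoh(-)^{\fil}$, is contractible.
\end{thm}
\begin{proof}
All three functors are right Kan extended from $\Aff$; for $F\cD$ this is Proposition~\ref{local}. So we may work on $\Aff$. By Proposition~\ref{de Rham}, both functors of algebras are equivalent to $\DR$ over $\cO[t]$. By adjunction, endomorphisms of $\DR$ over $\cO[t]$ are the same as endomorphisms of $\cO$ over $\cO$, and these form a contractible space. Now apply Theorem~\ref{reconstruction}.
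\end{proof}

With Section~\ref{D side} and Proposition~\ref{Omega side}, this proves the main assertion and part (1) of Theorem~\ref{thm2}. Compatibility with induction follows by passing to left adjoints. From now on we identify the two sides by $\kappa$.

\subsection{Coherent and compact objects}\label{sec small}

\subsubsection{}\label{coherent} Let $X$ be an Artin stack. By descent, $\Om(X)$ and $\IndCoh(\hT)^H$ can be computed as limits over those affine $S\to X$ which factor through a chart. By Lemma~\ref{ren}, the limit of the categories $\Coh^+(S^{BH})$ is a full subcategory of both. In either one, it contains every object which on each chart $U$ lies in $\Coh(U^{BH})$. Since $\Coh(U^{BH})$ is the category of compact objects of $\Om(U)$, we get
$$\hCoh(\hT)^H\simeq F\cD_c(X).$$
The corresponding statement on special fibers is immediate from the definitions. An object which is complete on all charts is complete, because Homs are limits over charts. In particular coherent objects are complete.

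\begin{prop}
Part (3) of Theorem~\ref{thm2} holds.
\end{prop}
\begin{proof}
Let $M\in\Coh(X)$. By Section~\ref{D side}, $\ind M$ has weights $\ge0$, so it is complete on every chart. Its reduction is $z_*M$, which lies in $\Coh(\hT)^{\Gm}$ and hence is compact on every chart. By Proposition~\ref{filtered}(b), $\ind M$ is coherent. It is therefore an object of $\Coh(\hT)^H$.

Conversely, let $F\in\Coh(\hT)^H$. The direct image of $\overline F$ on $X$ is a graded module $\bigoplus N_n$ over $\Sym(L_X[1]\tw{-1})$. Each $N_n$ is coherent, and only finitely many are nonzero. We induct on their number; if it is zero, then $F=0$ by completeness.

The algebra has weights $\le0$, so the $N_{\le n}$ are submodules. They give a finite filtration of $\overline F$ whose graded pieces are the $z_*N_n$, placed in weight $n$. Let $w$ be least with $N_w\ne0$. By (B), $z^!\overline F$ has weights $\ge w$, with $N_w$ in weight $w$. By \eqref{weights}, $rF$ also has weights $\ge w$, and $(rF)_w=N_w[2w]$. The adjunction map $\ind((rF)_w)\tw w\to F$ reduces to the inclusion of the first step of the filtration, so the inductive hypothesis applies to its cone. This proves the first assertion.

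It follows that the functor in (3) is an equivalence exactly when the objects $(\ind M)\tw n$ are compact generators. A left adjoint with a continuous conservative right adjoint takes compact generators to compact generators. Applying this to $\ell$ gives the ``if'' direction. For the converse, apply it to reduction, and then to pushforward along the retraction $\pi:\hT/\Gm\to X\times B\Gm$. This is a nil-isomorphism, and $\pi_*z_*M=M$.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm2}. It is not formal, since coherent objects on a stack need not be compact.

\begin{prop}
Let $X$ be an Artin stack of finite type. Then $\un$ identifies the idempotent completion of $F\cD_c(X)[t^{-1}]$ with $\cD_c(X)$.
\end{prop}
\begin{proof}
\emph{Full faithfulness.} Let $F,G$ be coherent. For $W\to X$, put $h(W)=\uHom(F_W,G_W)\in\Fil$. We must show that
\begin{equation}\label{tate hom}
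\colim_n h(W)_n\longrightarrow\Hom(\un F_W,\un G_W)
\end{equation}
is invertible for $W=X$. It is invertible for charts, by compactness.

Fix a surjective chart $U=\Spec A$. We claim that there is a $c$ such that $h(W)$ lies in degrees $\ge c$ for all affine $W$ smooth over $U$. This assertion is stable under shifts, twists, cones and retracts of $F_U$ and $G_U$. So we may take $F_U=\ind M$ and $G_U=\ind N$ with $M,N\in\Coh(U)$. Since $h(W)$ is complete, it suffices to bound its reduction. We have
$$A\otimes_{\Lambda_U}A=\Sym_A(L_U\tw{-1}),\qquad \Lambda_W\otimes_{\Lambda_U}A=\bigoplus_p\Omega^p_{W/U}[-p]\tw{-p}.$$
Theorem~\ref{linear} therefore gives
\begin{align*}
\overline{h(W)}&=\uHom_{\Lambda_U}\big(N^*,\ \Lambda_W\otimes_{\Lambda_U}M^*\big)\\
&=\uHom_A\Big(\Sym_A(L_U\tw{-1})\otimes_AN^*,\ \bigoplus_p\Omega^p_{W/U}[-p]\tw{-p}\otimes_AM^*\Big).
\end{align*}
Here $L_U$ is connective, the modules $\Omega^p_{W/U}$ are flat over $A$, and $M^*,N^*$ are bounded. The claim follows.

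Totalizations preserve the bound $\ge c$, and commute with filtered colimits of complexes satisfying it. So if the bound and the invertibility of \eqref{tate hom} hold on the terms of the \v Cech nerve of a surjective chart of $W$, they hold on $W$. Induct on the least $m$ such that the $m$-th iterated diagonal of $W$ is affine, starting with $W$ affine. This gives both statements for every $W$ of finite type which is smooth over $U$. The \v Cech nerve of $U\to X$ then gives them for $X$.

\emph{Generation.} Let $\mathbf S\subset\cD_c(X)$ be the thick subcategory generated by the image of $\un$. We show by noetherian induction on a reduced closed substack $Z$ that $\mathbf S$ contains every coherent $\cD$-module $M$ supported on $Z$. We may assume that $M$ is in the heart, and regard it as a $\cD$-module on $Z$ by Kashiwara's lemma.

Resolution of singularities is functorial for smooth maps \cite{Te}, so it descends from charts. We obtain a proper schematic map $\pi:\widetilde Z\to Z$, with $\widetilde Z$ smooth, which is an isomorphism over a dense open $V$. Let $j:V\to Z$ and $\widetilde\jmath:V\to\widetilde Z$ be the inclusions.

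The quasi-coherent sheaf $H^0\widetilde\jmath_*(M|_V)$ is the union of its coherent subsheaves. Choose one, $M_0$, which generates $M|_V$ as a $\cD$-module. On charts, using left modules, the filtration $\cD^{\le n}M_0$ of $\widetilde M=\cD M_0$ is good and commutes with smooth pullback. On smooth schemes, $F\cD$ is naturally the category of modules over the Rees algebra \cite[\S3.3]{Ch}. So the Rees module of $\widetilde M$ is an object of $F\cD_c(\widetilde Z)$.

Proper schematic pushforward commutes with $\un$ by base change. It also preserves coherence. Indeed, by base change we may take the target affine. Then coherent objects on the source are compact, by descent along a finite affine cover, and pushforward has a continuous right adjoint.

Hence $N=\pi_*\widetilde M$ lies in $\mathbf S$, and $N|_V\simeq M|_V$. The modules $H^aN$ with $a\ne0$ are supported on $Z\setminus V$, so $H^0N\in\mathbf S$ by induction. Let $M'$ be the sum of the images of $H^0N$ and $M$ in $H^0j_*(M|_V)$. The maps $H^0N\to M'\leftarrow M$ have coherent kernels and cokernels supported on $Z\setminus V$. So $M\in\mathbf S$.
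\end{proof}

\subsection{Correspondences}\label{sec corr}

\subsubsection{} We use the following universal property \cite[I, Ch.~7, Thms.~3.2.2 and 5.2.4, and Ch.~9]{GR}; see also \cite[\S5]{CLL}. Let $\C$ be a contravariant functor from schemes to presentably symmetric monoidal categories. Suppose that pullback has a left adjoint for proper maps and a continuous right adjoint for open embeddings. Suppose that these adjoints satisfy base change and the projection formula, and commute with each other in cartesian squares. Then $\C$ extends uniquely to a lax symmetric monoidal functor on the 2-category of correspondences of schemes in which these adjoints are the pushforwards.

Right Kan extension then gives a functor on $\Corr$, whose contravariant part is the right Kan extension of $\C$ \cite[I, Ch.~8, Thm.~6.1.5]{GR}. We call it the \emph{standard extension} of $\C$.

\subsubsection{} The functor $\IndCoh$ is defined on correspondences whose right leg is inf-schematic \cite[II, Ch.~3, Thm.~5.4.3]{GR}. Composing with $X\mapsto X^P$ makes $F\cD(X)$ and $\IndCoh(\hT)^H$ lax symmetric monoidal functors on $\Corr$. The first takes values in $\Fil$-modules, so it has a completion $\widehat{F\cD}$. These three functors, and the standard extension of $\Om$, are the ones meant in Theorem~\ref{thm3}.

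\begin{proof}[Proof of Theorem~\ref{thm3}]
If $f$ is proper, then $f^P$ is proper on reductions. If $f$ is an open embedding, so is $f^P$, by \eqref{etale}. By (A) and Proposition~\ref{local}, the functors $F\cD$ and $X\mapsto\IndCoh(\hT)^H$ are therefore the standard extensions of their contravariant parts. So is $\widehat{F\cD}$, because $-\otimes_{\Fil}\widehat\Fil$ preserves adjunctions and limits.

By Theorem~\ref{kd}, $\Om$ satisfies the hypotheses of the universal property, so its standard extension exists. Theorem~\ref{kd} and Proposition~\ref{Omega side} give symmetric monoidal equivalences of contravariant functors
$$\Om(X)\simeq F\cD(X),\qquad\IndCoh(\hT)^H\simeq\widehat{F\cD}(X).$$
By uniqueness they extend to $\Corr$.

It remains to show that $f_*F$ is complete when $F$ is coherent. By base change and Section~\ref{coherent}, we may assume that $Y$ is affine. Then $X$ is a scheme and $F$ is compact, so $F$ lies in the thick subcategory generated by the objects $(\ind M)\tw n$. We have $f_*\ind M=\ind f_*M$, which has weights $\ge0$ by Section~\ref{D side}. So $f_*F$ has weights bounded below, and is complete by \eqref{weights}.
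\end{proof}

\subsection{Example: a derived point}\label{sec example}

Let $X=\{0\}\times_{\bA^1}\{0\}=\Spec k[\epsilon]$, with $\epsilon$ in degree $-1$. Then $\bT_X[-1]=\Spec k[\epsilon,d\epsilon]$, with $d\epsilon$ in degree $-2$. Its structure sheaf is unbounded, although $X$ is quasi-smooth.

Since $X$ is the formal vector bundle over a point with fiber $k[-1]$, its Hodge stack is the formal vector bundle over $\Theta$ with fiber $(k[t]/t)[-1]$. By (C), $F\cD(X)$ is the category of graded modules over
$$R=\Sym_{k[t]}\big((k[t]/t)[-2]\big)=\big(k[t,\xi,\theta],\ d\theta=t\xi\big)\simeq k[t,\xi]/(t\xi).$$
Here $\xi$ has degree $2$ and weight $0$, and $\theta$ has degree $1$ and weight $1$. Theorem~\ref{thm1} identifies $\Coh(\bT_X[-1])^H$ with perfect graded $R$-modules, and the residue field corresponds to $R$. The unit corresponds to $R/\xi=k[t]$, which is admissible but not perfect.

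Inverting $t$ kills $\xi$ and leaves $\cD(X)=\cD(\Spec k)$. Reducing modulo $t$ gives $k[\xi,\theta]$, the unsheared Koszul dual of $k[\epsilon,d\epsilon]$. So the generic fiber sees only the reduced point, while the family sees the derived structure of $X$.

\end{document}
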